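\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{An Elementary Proof that Lee Codes from Quadratic Curves Are Quasi-Perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^k$ with $p\ge5$ prime. Mesnager, Tang and Qi showed that the norm-one circle (for $q\equiv1 \bmod 3$) and the hyperbola $xy=1$ (for $q\equiv2\bmod 3$ and $q>12$) define $2$-quasi-perfect Lee codes over $\Z_p$, of lengths $\frac{q+1}{2}$ and $\frac{q-1}{2}$. They treat the two curves separately, and for the hyperbola they apply the Hasse--Weil bound to a family of cubics. We give one short proof for both curves, using no algebraic geometry, character sums or quadratic residues. A pigeonhole count settles the circle. For the hyperbola the same count is tight, and summing the values counted shows that only syndromes of norm $3$ could be left uncovered. These are covered by extracting one cube root. The proof also applies to $q=11$, which leaves $q=5$ as the only exception.
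\end{abstract}

\begin{IEEEkeywords}
Lee distance, quasi-perfect codes, covering radius, subset sums, Cayley graphs, quadratic curves.
\end{IEEEkeywords}

\section{Introduction}
Let $\Z_p$ be the integers modulo a prime $p$. A \emph{linear Lee code} of length $n$ is a subgroup of $\Z_p^n$, where the distance between two words is the least number of steps $\pm1$ in single coordinates that lead from one to the other. The conjecture of Golomb and Welch \cite{GW70} rules out perfect Lee codes of radius at least $2$ and length at least $3$ over large alphabets (see \cite{CHL26} for recent work). It has drawn attention to \emph{quasi-perfect} codes, whose covering radius exceeds their error correction by one.

Camarero and Mart\'{\i}nez \cite{CM16} found $2$-quasi-perfect Lee codes of unbounded length, using the Gaussian integers of norm one modulo a prime $p\equiv\pm5\bmod 12$. Mesnager, Tang and Qi \cite{MTQ16} extended the construction to a circle $H_+$ and a hyperbola $H_-$ over $\F_q$. The main difficulty is to write every point of the plane as a sum of at most three points of the curve. For the circle, \cite{MTQ16} does this by the pigeonhole principle. For the hyperbola, it passes to a family of plane cubics, proves that they are absolutely irreducible, applies the Hasse--Weil bound and discards the degenerate points. Later, Covert, Demiro\u{g}lu Karabulut and Pakianathan \cite{CDP18} studied sums of points of $x^2+y^2=1$. They obtained three summands by pigeonhole when this curve is of circle type, and four when it is a hyperbola. Recently, Satake \cite{Sat26} related the codes of \cite{MTQ16} to finite Euclidean graphs and built another family from $y=x^3$, again with the Hasse--Weil bound. We know of no earlier proof for the hyperbola that avoids this bound.

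In this paper we prove the main theorem of \cite{MTQ16}, for both curves and including the further case $q=11$, from the basic arithmetic of finite fields (Theorem~\ref{main}). Sorting points by norm and counting the norms of their neighbours is an idea of \cite{CM16}, also used in \cite{MTQ16,CDP18}. Our contribution is to exploit the case of equality in that count. It reduces the whole family of cubics to a single member, on which a point can be written down.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:dictionary} translates quasi-perfectness into a statement on subset sums. Section~\ref{sec:sums} contains the core of the proof. Sections~\ref{sec:graphs} and~\ref{sec:codes} draw the conclusions for the graphs and for the codes.

\section{Preliminaries}\label{sec:prelim}
We use the following notation.
\begin{itemize}
\item $p$ is an odd prime, $q=p^k$, and $\#A$ is the size of a set $A$.
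\item $\Gamma$ is a finite vector space over $\F_p=\Z_p$, and $H=\{\pm\beta_1,\dots,\pm\beta_n\}$ is a set of $2n$ nonzero elements of $\Gamma$.
\item $\Sigma_r$ is the set of sums of at most $r$ elements of $H$. Repetitions are allowed, and the empty sum is $0$.
\end{itemize}

\subsection{Linear Lee codes}
The \emph{Lee weight} of a word of $\Z_p^n$ is the least number of signed unit vectors $\pm\mathbf e_i$ that add up to it. Let $B_r^n$ be the set of words of weight at most $r$. For $p\ge5$,
$$
\#B_2^n=1+2n+2n+4\binom n2=2n^2+2n+1 .
$$
The \emph{error correction} of a code is the largest $r$ for which the balls of radius $r$ about the codewords are disjoint. Its \emph{covering radius} is the least $r$ for which they cover $\Z_p^n$. The code is \emph{$2$-quasi-perfect} when these numbers are $2$ and $3$. We write $\C(\Gamma;H)$ for the kernel of the syndrome map
$$
\phi:\Z_p^n\to\Gamma,\qquad \phi(c_1,\dots,c_n)=c_1\beta_1+\dots+c_n\beta_n .
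$$
This map sends the signed unit vectors bijectively to $H$, so $\phi(B_r^n)=\Sigma_r$.

\subsection{Cayley graphs}
The graph $Cay(\Gamma;H)$ joins two elements of $\Gamma$ when their difference is in $H$. Its ball of radius $r$ about $0$ is $\Sigma_r$, so its diameter is the least $r$ with $\Sigma_r=\Gamma$. Its \emph{error correction capacity} is the largest $r$ with $\#\Sigma_r=\#B_r^n$.

\section{From subset sums to Cayley graphs and Lee codes}\label{sec:dictionary}
The next statement is a form of the criterion used in \cite{CM16,MTQ16}.

\begin{proposition}\label{criterion}
Let $p\ge5$, $n\ge4$ and $\#\Gamma=(2n\pm1)^2$. Suppose that $\phi$ is injective on $B_2^n$ and that $\Sigma_3=\Gamma$. Then $\C(\Gamma;H)$ is $2$-quasi-perfect of dimension $n-\dim_{\F_p}\Gamma$, and $Cay(\Gamma;H)$ has error correction capacity $2$ and diameter $3$.
\end{proposition}
\begin{proof}
The map $\phi$ is onto, which gives the dimension. The codewords within distance $r$ of a word $\mathbf w$ are the words $\mathbf w-\mathbf v$ with $\mathbf v\in B_r^n$ and $\phi(\mathbf v)=\phi(\mathbf w)$. Hence the error correction, like the capacity, is the largest $r$ for which $\phi:B_r^n\to\Gamma$ is injective. The covering radius, like the diameter, is the least $r$ for which it is onto.

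There are $4n(n-1)$ words $\pm2\mathbf e_i\pm\mathbf e_j$ with $i\ne j$, all of weight $3$. Since $n>3$,
$$
\#B_2^n=2n^2+2n+1<(2n-1)^2\le\#\Gamma\le(2n+1)^2<6n^2-2n+1\le\#B_3^n .
$$
So the map is not onto for $r=2$ and not injective for $r=3$.
\end{proof}

\section{Subset sums on the two quadratic curves}\label{sec:sums}
We describe both curves in the same coordinates. Consider the following subrings of $\F_{q^2}\times\F_{q^2}$, with coordinatewise operations, and the associated integers $n$:
$$
\Gamma_+=\{(a,a^q):a\in\F_{q^2}\},\quad 2n=q+1;
\qquad\qquad
\Gamma_-=\F_q\times\F_q,\quad 2n=q-1 .
$$
Each has $q^2$ elements, and the first coordinate identifies $\Gamma_+$ with $\F_{q^2}$. On both rings the \emph{norm} $\N(a,b)=ab$ is multiplicative and takes values in $\F_q$. The sets $H_\pm$ of \cite{MTQ16} are the groups of elements of norm $1$ in $\Gamma_\pm$. Dropping the sign from the notation, we have
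$$
H=\{h(x):x\in U\},\qquad\text{where}\quad h(x)=(x,x^{-1}),\quad U=\{x\in\F_{q^2}:x^{2n}=1\}.
$$
The group $U$ has order $2n$ and contains $-1$, and $h(-x)=-h(x)$.

If $w,w'\in\Gamma$ have the same nonzero norm, then $w/w'\in H$, and multiplication by $w/w'$ permutes $H$. Therefore
\begin{equation}\label{orbit}
\N(w)=\N(w')\ne0\ \text{ and }\ w'\in\Sigma_r\quad\Longrightarrow\quad w\in\Sigma_r .
\end{equation}

For the rest of this section we assume that
\begin{equation}\label{hyp}
p\ge5,\qquad q>5,\qquad
(\Gamma,H)=\begin{cases}(\Gamma_+,H_+)&\text{if } q\equiv1\bmod3,\\ (\Gamma_-,H_-)&\text{if } q\equiv2\bmod 3.\end{cases}
\end{equation}
In both cases $n\ge4$, and $3$ does not divide $\#U=2n$.

\subsection{Sums of two points}

\begin{lemma}\label{two}
Let $x,y\in U$ with $x+y\ne0$, and put $w=h(x)+h(y)$. Then $\N(w)\notin\{0,1\}$, and $w$ determines $x,y$ up to order. Consequently, $\phi$ is injective on $B_2^n$.
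\end{lemma}
\begin{proof}
Write $w=(a,b)$, so that $a=x+y$ and $b=a/(xy)$. Then $ab\ne0$, and $x,y$ are the two roots of $X^2-aX+a/b$. If $ab=1$, then $x^2+xy+y^2=0$, whence $(x/y)^3=1$. As $3\nmid\#U$, this gives $x=y$ and $3x^2=0$, which is impossible.

A word of weight $2$ is a sum of two signed unit vectors that are not opposite, so its syndrome is such a $w$ and determines the two vectors. The words of weight $1$ have distinct syndromes of norm $1$, and the zero word has syndrome of norm $0$. This proves injectivity.
\end{proof}

\begin{lemma}\label{norms}
Let $S=\{1\}\cup\{2+x+x^{-1}:x\in U,\ x\ne-1\}\subseteq\F_q$. Every element of $\Gamma$ with norm in $S$ lies in $\Sigma_2$. Moreover,
$$
\#S=n+1\qquad\text{and}\qquad\sum_{t\in S}t=2n+3\quad\text{in }\F_q .
$$
\end{lemma}
\begin{proof}
We have $1=\N(h(1))$ and $2+x+x^{-1}=\N(h(1)+h(x))$. For $x\ne-1$ the latter is neither $0$ nor $1$, by Lemma~\ref{two}. The first claim now follows from (\ref{orbit}).

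The value $x+x^{-1}$ determines $\{x,x^{-1}\}$. So $S$ consists, without repetition, of $1$, $4$, and one value $2+x+x^{-1}$ for each of the $n-1$ pairs $\{x,x^{-1}\}$ in $U\setminus\{\pm1\}$. This last set is closed under negation, so its elements add up to $0$. The sum of $S$ is therefore $1+4+2(n-1)$.
\end{proof}

\subsection{Sums of three points}

\begin{lemma}\label{three}
If $q\equiv2\bmod3$, then $(3,1)\in\Sigma_3$.
\end{lemma}
\begin{proof}
As $q>5$, there is $s\in\F_q\setminus\{0,1,-1,-2,-\frac12\}$. The elements $1,\ s,\ -1-s$ are distinct and nonzero, and have sum $0$. Every element of $\F_q$ is a cube, because $3\nmid q-1$. We can thus multiply the three elements by a common factor so that their product becomes $2$. They are then the three distinct roots of a polynomial $P(X)=X^3+eX-2$. Here $e\ne-3$, since $X^3-3X-2=(X+1)^2(X-2)$ has a repeated root. Hence the roots $x_1,x_2,x_3$ of
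$$
P(X-1)=X^3-3X^2+(e+3)X-(e+3)
$$
lie in $\F_q^\times=U$, and they satisfy $\sum x_i=3$ and $\sum x_i^{-1}=\frac{e+3}{e+3}=1$.
\end{proof}

\begin{theorem}\label{cover}
Under (\ref{hyp}), we have $\Sigma_3=\Gamma$.
\end{theorem}
\begin{proof}
Suppose that $z=(a,b)\in\Gamma$ is not in $\Sigma_3$. In particular $z\ne0$. Define $f:U\to\F_q$ by
$$
f(x)=\N(z+h(x))=ab+1+bx+ax^{-1}.
$$
No value of $f$ lies in $S$: otherwise $z+h(x)\in\Sigma_2$ by Lemma~\ref{norms}, and adding $h(-x)$ gives $z\in\Sigma_3$. Each value $t$ is taken at most twice, since $f(x)=t$ makes $x$ a root of the nonzero polynomial $bX^2+(ab+1-t)X+a$. Thus
$$
2n=\#U\le2\,\#(\F_q\setminus S)=2(q-n-1),\qquad\text{that is,}\qquad 2n\le q-1 .
$$
For $H_+$ we have $2n=q+1$, a contradiction.

For $H_-$ equality holds, so $f$ takes every value in $\F_q\setminus S$ exactly twice. Add up these values. The elements of $U$ have sum $0$, as do those of $\F_q$, so Lemma~\ref{norms} gives
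$$
2n(ab+1)=\sum_{x\in U}f(x)=2\sum_{t\in\F_q\setminus S}t=-2(2n+3).
$$
Since $2n=-1$ in $\F_q$, this says that $ab=3$. Then $z\in\Sigma_3$ by Lemma~\ref{three} and (\ref{orbit}), again a contradiction.
\end{proof}

\begin{remark}
The following explains Lemma~\ref{three} but is not needed for its proof. The curve $(x+y+z)(x^{-1}+y^{-1}+z^{-1})=c$ has the model $u^2=v^3+(c^2-6c-3)v^2+16cv$ \cite{BGN93}. At $c=3$ this is $u^2=(v-4)^3+64$. Finding points on curves of this shape by taking cube roots, when $q\equiv2\bmod3$, is a classical device. Summing the values of a map to constrain their distribution, as in Theorem~\ref{cover}, is likewise familiar from Hermite's criterion for permutation polynomials \cite[Ch.~7]{LN83}.
\end{remark}

\section{The Cayley graphs of $H_+$ and $H_-$}\label{sec:graphs}

\begin{theorem}
Under (\ref{hyp}), the graph $Cay(\Gamma;H)$ has error correction capacity $2$ and diameter $3$.
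\end{theorem}
\begin{proof}
Apply Proposition~\ref{criterion}, using Lemma~\ref{two} and Theorem~\ref{cover}.
\end{proof}

The paper \cite{MTQ16} also bounds the eigenvalues of these graphs; see \cite{BKS16,Sat26} for other sources of that result. It plays no part in the theorem on codes, and we include it only for completeness, with a standard argument. As in \cite{MTQ16}, it rests on Weil's bound for Kloosterman sums \cite[Theorem~5.45]{LN83}, to which the proof shows it is equivalent. That bound states that, for a nontrivial additive character $\psi$ of $\F_q$ and $c\in\F_q^\times$, the sum $K(c)=\sum_{x\in\F_q^\times}\psi(x+c/x)$ satisfies $|K(c)|\le2\sqrt q$.

\begin{theorem}
For every odd prime power $q$ and either sign, the nontrivial eigenvalues of $Cay(\Gamma_\pm;H_\pm)$ have absolute value at most $2\sqrt q=2\sqrt{\#H_\pm\mp1}$. Thus the graph of $H_+$ is Ramanujan, and that of $H_-$ is almost Ramanujan.
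\end{theorem}
\begin{proof}
Put $T(a,b)=a+b$. The $\F_q$-bilinear form $T(zw)$ on $\Gamma_\pm$ is nondegenerate, so the characters of $\Gamma_\pm$ are the maps $w\mapsto\psi(T(zw))$ with $z\in\Gamma_\pm$. They form a basis of eigenvectors, with eigenvalues $\lambda_z=\sum_{u\in H_\pm}\psi(T(zu))$, and $z=0$ gives the trivial one. A nonzero $z$ of norm $0$ occurs only in $\Gamma_-$, and gives $\lambda_z=-1$.

If $\N(z)=c\ne0$, then $zH_\pm$ is the set of elements of norm $c$. So $\lambda_z=\sum_{t\in\F_q}m_\pm(t)\psi(t)$, where $m_\pm(t)$ counts the $(a,b)\in\Gamma_\pm$ with $a+b=t$ and $ab=c$. For $\Gamma_-$ this sum is $K(c)$. According as $X^2-tX+c$ has two, one or no roots in $\F_q$, the pair $(m_-(t),m_+(t))$ is $(2,0)$, $(1,1)$ or $(0,2)$. Hence $m_+=2-m_-$, and for $\Gamma_+$ the sum is $-K(c)$.
\end{proof}

\section{The $2$-quasi-perfect Lee codes of $H_+$ and $H_-$}\label{sec:codes}

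\begin{theorem}\label{main}
Let $p\ge5$ be a prime and $q=p^k$.

{\rm (1)} If $p\equiv1,-5\bmod12$, or if $k$ is even, then $\C(\F_{q^2};H_+)$ is a $2$-quasi-perfect Lee code over $\Z_p$ of length $\frac{q+1}2$ and dimension $\frac{q+1}2-2k$.

{\rm (2)} If $p\equiv-1,5\bmod12$, $k$ is odd and $q>5$, then $\C(\F_q^2;H_-)$ is a $2$-quasi-perfect Lee code over $\Z_p$ of length $\frac{q-1}2$ and dimension $\frac{q-1}2-2k$.

In each case the coordinate vectors of $\beta_1,\dots,\beta_n$ in any $\F_p$-basis are the columns of a parity-check matrix of rank $2k$.
\end{theorem}
\begin{proof}
In (1) we have $q\equiv1\bmod3$, and in (2) we have $q\equiv2\bmod3$, so (\ref{hyp}) holds. By Lemma~\ref{two} and Theorem~\ref{cover}, Proposition~\ref{criterion} applies, with $\dim_{\F_p}\Gamma=2k$. The matrix in question is that of the surjective map $\phi$.
\end{proof}

\begin{example}
The case $q=11$ lies outside the range $q>12$ of \cite{MTQ16}. By Theorem~\ref{main}, the parity-check matrix
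$$
\begin{pmatrix}1&2&3&4&5\\ 1&6&4&3&9\end{pmatrix}
$$
defines a $2$-quasi-perfect code in $\Z_{11}^5$ with $11^3$ codewords. In Lemma~\ref{three}, take $s=2$ and multiply $1,2,-3$ by $6$ to get $6,1,4$. Adding $1$ to each gives $h(7)+h(2)+h(5)=(7,8)+(2,6)+(5,9)=(3,1)$.
\end{example}

\begin{remark}
It is noted in \cite{MTQ16} that some nonzero points of $\F_{11}^2$ are not sums of \emph{exactly} three elements of $H_-$. This is consistent with the example, since the covering radius concerns sums of \emph{at most} three. The condition $q>5$ cannot be removed: for $q=5$ the code is $\{0\}\subset\Z_5^2$, whose covering radius is $4$.
\end{remark}

\section*{Concluding Remarks}
Both families of codes of Mesnager, Tang and Qi are governed by one inequality: a syndrome outside $\Sigma_3$ forces $\#H\le q-1$. The circle violates it. The hyperbola attains it, which confines such a syndrome to the norm $3$, and a cube root excludes that norm for every $q>5$. The Hasse--Weil bound gives the additional information of roughly how many three-term representations a syndrome has, but quasi-perfectness needs only one.

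\end{document}
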